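\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,fullpage}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wh}{\widehat}
\newcommand{\lrb}[1]{\left(#1\right)}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{remarks*}{Remarks}
\setlist[enumerate]{leftmargin=*,label={\rm(\arabic*)}}

\title{Completions of false and partial Eisenstein series\\ from a loop integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann, Pandey, and van Ittersum showed that their partial and false Eisenstein series have
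quasimodular completions. We give a short, self-contained proof which treats both families at once.
The member of weight one is completed by a loop integral of a power of the Dedekind eta function,
and the others follow from a differential recursion. Neither Jacobi forms nor error functions are
needed. The completions obtained are meromorphic up to a square root and generate algebras closed
under differentiation. In the false case they transform under $\SL_2(\Z)$, and not only under
$\Gamma_0(3)$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $q:=e^{2\pi i\tau}$ and $\zeta:=e^{2\pi iz}$, with $\tau$ in the upper half plane $\HH$ and
$z\in\C$. Expanding the logarithm of the Jacobi theta function around $z=0$ produces the classical
Eisenstein series. Bringmann, Pandey, and van Ittersum \cite{BPvI} carried out the same expansion for
two series that occur in the rank generating function of unimodal sequences, namely
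\begin{align*}
T(z;\tau)&:=2i\sum_{n\ge0}(-1)^n\zeta^{n+\frac12}q^{\frac12\lrb{n+\frac12}^2},\\
h(\zeta;q)&:=(1-\zeta)\sum_{n\ge0}(-1)^n\zeta^{3n}q^{\frac{n(3n+1)}2}\lrb{1-\zeta^2q^{2n+1}}.
\end{align*}
With $\eta(\tau):=q^{\frac1{24}}\prod_{n\ge1}(1-q^n)$, their \emph{partial Eisenstein series} $g_k$
and \emph{false Eisenstein series} $h_k$ are given by
\begin{align}
T(z;\tau)&=T(0;\tau)\exp\Biggl(-\sum_{k\ge1}g_k(\tau)\frac{(2\pi iz)^k}{k!}\Biggr),\label{eq:def-g}\\
h(\zeta;q)&=-2i\sin(\pi z)q^{-\frac1{24}}\eta(\tau)
\exp\Biggl(-\sum_{k\ge1}h_k(\tau)\frac{(2\pi iz)^k}{k!}\Biggr).\label{eq:def-h}
\end{align}
Thus $h_k$ is defined on all of $\HH$, and $g_k$ is defined wherever $T(0;\tau)\ne0$.

The main result of \cite{BPvI}, stated there as Theorems~1.1 and~1.2, realizes $g_k$ and $h_k$ as
limits of functions of two variables with a quasimodular transformation law. The purpose of this paper
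is to give a simpler proof of it. Let $\X:=\{(\tau,w)\in\HH^2:\tau\ne w\}$. For $(\tau,w)\in\X$ and
$\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\Z)$, put
$\gamma\tau:=\frac{a\tau+b}{c\tau+d}$ and
\begin{equation}\label{eq:chi}
\chi_{\tau,w}(\gamma):=\sqrt{\frac{i(w-\tau)}{(c\tau+d)(cw+d)}}\,
\frac{\sqrt{c\tau+d}\sqrt{cw+d}}{\sqrt{i(w-\tau)}}\in\{1,-1\}.
\end{equation}
Square roots are principal unless we say otherwise.

\begin{theorem}\label{thm:main}
Let either $f_k=g_k$ and $N=1$, or $f_k=h_k$ and $N=3$. For each $k\in\N$ there is a function
$\wh f_k(\tau,w)$ with the following properties.
\begin{enumerate}
\item Every $\gamma=\begin{psmallmatrix}a&b\\c&d\end{psmallmatrix}\in\SL_2(\Z)$ satisfies
\[
\wh f_k(\gamma\tau,\gamma w)=\chi_{\tau,w}^k(\gamma)(c\tau+d)^k\wh f_k(\tau,w)
+\delta_{k,2}\frac{Nic}{2\pi}(c\tau+d).
\]
\item If $\varepsilon>0$ and $f_k$ is defined at $\tau$, then
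\[
\lim_{t\to\infty}\wh f_k(\tau,\tau+it+\varepsilon)=f_k(\tau).
\]
\item The function $\sqrt{i(w-\tau)}^{\,k}\wh f_k(\tau,w)$ is meromorphic on $\X$. It is holomorphic
if $N=3$.
\end{enumerate}
\end{theorem}

\begin{remarks*}\hspace{0cm}
\begin{enumerate}
\item For $N=1$, parts (1) and (2) are \cite[Theorem~1.1]{BPvI}. For $N=3$ they are
\cite[Theorem~1.2]{BPvI}, with $\Gamma_0(3)$ enlarged to $\SL_2(\Z)$. Part (3) is additional. These are
existence statements, and we do not claim that our functions all equal those built in \cite{BPvI}.
\item By construction, the $\wh f_k$ satisfy the same differential equations \eqref{eq:f2} and
\eqref{eq:rec} as the $f_k$. In particular, $\C[\wh g_1,\wh g_2,\ldots]$ and
$\C[\wh h_1,\wh h_2,\ldots]$ are closed under $\frac{\partial}{\partial\tau}$. This should be compared
with Question~(4) in \cite[Section~8]{BPvI}.
\end{enumerate}
\end{remarks*}

The proof in \cite{BPvI} first completes the generating functions. It rests on the theorem of
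Bringmann and Nazaroglu \cite{BN} that a certain series of error functions transforms like a Jacobi
form, which requires a Fourier transform computation and Poisson summation. Together with the
transformation laws of the Jacobi theta function, this completes $T$. Next, $h$ is written in terms of
$T(3z\pm\tau;3\tau)$, and the elliptic shifts and multipliers are tracked on $\Gamma_0(3)$. Finally,
both completions are expanded in $z$ and $\overline z$.

We complete only $f_1$. This is enough because the heat equation expresses every $f_k$ through $f_1$
and $\eta$, by a recursion that preserves both (1) and (2). The functions $1/g_1$ and $h_1$ are
multiples of Hankel integrals of $\eta^3$ and $\eta$. Moving the endpoints of the contour from
$i\infty$ to $w$ completes them, and the transformation law becomes a change of variables. The only
modular input is that $\eta$ has weight $\frac12$; the value of its multiplier is never used.

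The ingredients have precedents. The recursion, and its derivation from the heat equation, are due to
\cite[Theorems~1.3 and~1.4]{BPvI}, where they are not used for the completions. The representation of
$T(0;\tau)$ and of its completion as Eichler integrals of $\eta^3$ is in \cite[Section~3.1]{BN}.
Completing Eichler integrals by means of a variable endpoint $w$ is developed by Bringmann, Kaszian,
Milas, and Nazaroglu \cite{BKMN1,BKMN2}; see also \cite[Section~4.5]{CCFR}. The regularity in (3) is
modeled on \cite{BKMN2}. Up to a constant, $\eta h_1$ is the half-derivative of $\eta$ studied by
Zagier \cite{Za01}, and the cancellation in our induction is the one behind the Serre derivative
\cite[Section~5]{Za08}. What we add is the reduction of both theorems to weight one, and a uniform
treatment of that case.

Section~\ref{sec:prelim} lists the classical formulas that we quote and derives the recursion.
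Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:examples}
writes out the first completions.

\section{Preliminaries}\label{sec:prelim}

\subsection{The Dedekind eta function and Hankel's formula}
The function $\eta$ has no zeros in $\HH$. For $\gamma\in\SL_2(\Z)$ there is a constant
$\nu_\eta(\gamma)$ such that \cite[Chapter~3]{Ap}
\begin{equation}\label{eq:eta}
\eta(\gamma\tau)=\nu_\eta(\gamma)\sqrt{c\tau+d}\,\eta(\tau).
\end{equation}
We write $D:=\frac1{2\pi i}\frac{\partial}{\partial\tau}$, so that $G_2:=-D(\eta)/\eta$ is the
Eisenstein series of weight two. In terms of Kronecker symbols, the identities of Euler and Jacobi
\cite[Theorems~353 and~357]{HW} read
\begin{equation}\label{eq:EJ}
\eta(\tau)=\sum_{n\ge1}\lrb{\frac{12}n}q^{\frac{n^2}{24}},\qquad
\eta^3(\tau)=\sum_{n\ge1}\lrb{\frac{-4}n}nq^{\frac{n^2}8}.
\end{equation}
Moving the factor $n$ from one series to the other, we set
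\[
A(\tau):=\sum_{n\ge1}\lrb{\frac{12}n}nq^{\frac{n^2}{24}},\qquad
B(\tau):=\sum_{n\ge1}\lrb{\frac{-4}n}q^{\frac{n^2}8}=\frac{T(0;\tau)}{2i}.
\]

Hankel's formula \cite[Section~12.22]{WW} states that, for $y>0$ and $\alpha\in\C$,
\begin{equation}\label{eq:hankel}
\frac1{2\pi i}\int_{-\infty}^{(0+)}e^{yv}v^{-\alpha}\,dv=\frac{y^{\alpha-1}}{\Gamma(\alpha)}.
\end{equation}
Here the contour starts and ends at $-\infty$ and encircles $0$, with $\arg(v)$ going from $-\pi$
to $\pi$.

\subsection{The recursion}
From now on, $f_k$ and $N$ are as in Theorem~\ref{thm:main}. To be self-contained, we include the heat
equation argument of \cite{BPvI}.

\begin{lemma}\label{lem:rec}
We have $g_1=-\frac{\eta^3}{2B}$ and $h_1=-\frac{A}{2\eta}$. The remaining $f_k$ are determined by
\begin{align}
f_2&=f_1^2+6G_2+(3-N)\frac{D(f_1)}{f_1},\label{eq:f2}\\
f_{k+2}&=2ND(f_k)+\sum_{j=0}^k\binom kj f_{j+1}f_{k-j+1}\qquad(k\in\N),\label{eq:rec}
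\end{align}
where the last term of \eqref{eq:f2} is absent if $N=3$.
\end{lemma}

\begin{proof}
Put $x:=2\pi iz$ and
\[
\Theta(x):=\sum_{n\ge1}\psi(n)e^{\frac{nx}2}q^{\frac{n^2}{8N}},\qquad\text{where }
\psi:=\lrb{\tfrac{-4}{\cdot}}\text{ if }N=1\text{ and }\psi:=\lrb{\tfrac{12}{\cdot}}\text{ if }N=3.
\]
If $N=1$, then $T=2i\Theta$. If $N=3$, then separating $n\equiv1$ and $n\equiv5\pmod6$ gives
$h=-2i\sin(\pi z)q^{-\frac1{24}}\Theta$. By \eqref{eq:def-g} and \eqref{eq:def-h}, we thus have in both
cases $\Theta=e^{-F}$ with $F=\sum_{k\ge0}f_k\frac{x^k}{k!}$, where $f_0$ is a local branch of
$-\log\Theta(0)$. The formulas for $f_1=-\Theta'(0)/\Theta(0)$ follow from \eqref{eq:EJ}.

Term by term we have $\Theta''=2ND(\Theta)$, that is, $F''=2ND(F)+(F')^2$. The coefficient of
$\frac{x^k}{k!}$ gives \eqref{eq:rec}, and the constant term gives $f_2=2ND(f_0)+f_1^2$. For $N=3$ we
have $\Theta(0)=\eta$, so $D(f_0)=G_2$. For $N=1$ we have $\Theta(0)=-\frac{\eta^3}{2g_1}$, so
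$D(f_0)=3G_2+D(g_1)/g_1$. This proves \eqref{eq:f2}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{A loop integral}
For $(\tau,w)\in\X$, let
\[
\rho(\tau,w):=\sqrt{i(w-\tau)}\,\frac{\eta(w)}{\eta(\tau)}.
\]
Since $\gamma w-\gamma\tau=\frac{w-\tau}{(c\tau+d)(cw+d)}$, equations \eqref{eq:chi} and \eqref{eq:eta}
give
\begin{equation}\label{eq:rho}
\rho(\gamma\tau,\gamma w)=\frac{\chi_{\tau,w}(\gamma)}{c\tau+d}\,\rho(\tau,w).
\end{equation}
For $m\in\{1,3\}$, define
\begin{equation}\label{eq:I}
I_m(\tau,w):=\int_{\mathcal C}\rho(\tau,u)^m\frac{du}{(u-\tau)^2}.
\end{equation}
Here $\mathcal C$ is a loop in $\HH\setminus\{\tau\}$ which starts and ends at $w$ and winds once
clockwise around $\tau$. The root in $\rho(\tau,u)$ starts at its principal value and is continued along
$\mathcal C$. Any two such loops are homotopic, so the choice of $\mathcal C$ does not matter.

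The quotient $I_m(\tau,w)/\sqrt{i(w-\tau)}$ is holomorphic on $\X$. Indeed, its integrand involves only
the branch of $(\frac{u-\tau}{w-\tau})^{1/2}$ that starts at $1$, and locally on $\X$ we may use a fixed
loop joined to $w$ by a segment.

\begin{proposition}\label{prop:I}\hspace{0cm}
\begin{enumerate}
\item For $\gamma\in\SL_2(\Z)$ and $m\in\{1,3\}$, we have
$I_m(\gamma\tau,\gamma w)=\chi_{\tau,w}(\gamma)(c\tau+d)^{2-m}I_m(\tau,w)$.
\item Let $\tau_0\in\HH$, $\varepsilon>0$, and $w_t:=\tau_0+it+\varepsilon$. Uniformly for $\tau$ in a
disc around $\tau_0$,
\[
\lim_{t\to\infty}I_1(\tau,w_t)=\frac{2\pi A(\tau)}{\sqrt3\,\eta(\tau)},\qquad
\lim_{t\to\infty}I_3(\tau,w_t)=\frac{4B(\tau)}{\eta^3(\tau)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We compute $I_m(\gamma\tau,\gamma w)$ with the loop $\gamma\mathcal C$. Continue
$\rho(\gamma\tau,\gamma u)$ and $\rho(\tau,u)$ as $u$ runs along $\mathcal C$. By \eqref{eq:rho}, their
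quotient is always $\pm(c\tau+d)^{-1}$. Being continuous, it keeps its initial value
$\chi_{\tau,w}(\gamma)(c\tau+d)^{-1}$. The claim follows, since $m$ is odd and
\[
\frac{d(\gamma u)}{(\gamma u-\gamma\tau)^2}=(c\tau+d)^2\frac{du}{(u-\tau)^2}.
\]

(2) Fix a loop $\mathcal C_0$ as in \eqref{eq:I} for the pair $(\tau_0,w_0)$. Let $\tau$ lie in a closed
disc in $\HH$ which is centered at $\tau_0$ and misses $\mathcal C_0$; its radius is then less than
$\varepsilon$. We compute $I_m(\tau,w_t)$ by descending vertically from $w_t$ to $w_0$, following
$\mathcal C_0$, and ascending to $w_t$. During the descent, $v:=i(u-\tau)$ has positive imaginary part,
so its root stays principal. In particular, the integrand does not depend on $t$.

Write $\eta^m(u)=\sum_{r>0}c_re^{2\pi iru}$ as in \eqref{eq:EJ}. Then
\[
\eta^m(\tau)\rho(\tau,u)^m\frac{du}{(u-\tau)^2}=i\sum_{r>0}c_rq^re^{2\pi rv}v^{\frac m2-2}\,dv.
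\]
On the path, $|v|$ is bounded below and $\sum_r|c_re^{2\pi iru}|$ decays exponentially in
$\operatorname{Im}(u)$. Hence the integrals converge uniformly in $\tau$ as $t\to\infty$, and the limit
may be integrated term by term. In the limit, $v$ comes from $-\infty$, encircles $0$, and returns, with
$\arg(v)$ going from $\pi$ to $-\pi$. This is Hankel's contour in reverse, so \eqref{eq:hankel} gives
\[
\eta^m(\tau)\lim_{t\to\infty}I_m(\tau,w_t)
=\sum_{r>0}\frac{2\pi(2\pi r)^{1-\frac m2}}{\Gamma\lrb{2-\frac m2}}\,c_rq^r.
\]
The fraction equals $\frac{2\pi n}{\sqrt3}$ for $m=1$ and $r=\frac{n^2}{24}$, and it equals $\frac4n$ for
$m=3$ and $r=\frac{n^2}8$.
\end{proof}

\subsection{The completions of $g_k$ and $h_k$}
We set
\begin{equation}\label{eq:seed}
\wh g_1:=-\frac2{I_3},\qquad \wh h_1:=-\frac{\sqrt3}{4\pi}I_1.
\end{equation}
Note that $\X$ is connected and that $I_3\not\equiv0$ by Proposition~\ref{prop:I}~(2). We then
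\emph{define} $\wh f_2,\wh f_3,\ldots$ by \eqref{eq:f2} and \eqref{eq:rec}, with every $f_j$ replaced by
$\wh f_j$. Here $G_2=G_2(\tau)$, and $D$ acts with $w$ fixed. The root $s:=\sqrt{i(w-\tau)}$ is
differentiated by the rule $D(s)=-\frac1{4\pi s}$, also on its branch cut.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We begin with (3). It holds for $k=1$, because $I_m/s$ is holomorphic and $s^2$ is holomorphic and
nonzero on $\X$. It passes to all $k$ by \eqref{eq:f2} and \eqref{eq:rec}, since
$D(s^{-k}\phi)=s^{-k}(D(\phi)+\frac{k\phi}{4\pi s^2})$. Poles can only arise for $N=1$, at zeros of $I_3$.

For (2), suppose that $f_k$ is defined at $\tau_0$, and let $w_t:=\tau_0+it+\varepsilon$. By
Proposition~\ref{prop:I}~(2) and Lemma~\ref{lem:rec}, on a small disc around $\tau_0$ the functions
$\tau\mapsto\wh f_1(\tau,w_t)$ are holomorphic for large $t$ and converge uniformly to $f_1$. Locally
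uniform convergence of holomorphic functions is preserved by sums, products, and $D$. It is also
preserved by the division in \eqref{eq:f2}, because $g_1$ has no zeros. As $\wh f_k$ and $f_k$ obey the
same recursion, we obtain $\wh f_k(\tau,w_t)\to f_k(\tau)$ for all $k$. Now take $\tau=\tau_0$.

It remains to prove (1). Fix $\gamma$. By \eqref{eq:rho} and (3), multiplying the claim by
$\rho(\gamma\tau,\gamma w)^k$ turns it into an identity between meromorphic functions on $\X$. We may
therefore work on the dense open set where neither $i(w-\tau)$ nor $i(\gamma w-\gamma\tau)$ is a negative
real number. There $\chi_{\tau,w}(\gamma)$ is locally constant. Put
\[
(\phi|_k)(\tau,w):=\chi_{\tau,w}^k(\gamma)(c\tau+d)^{-k}\phi(\gamma\tau,\gamma w),\qquad
\lambda:=\frac{ic}{2\pi(c\tau+d)}.
\]
The claim is then
\begin{equation}\label{eq:claim}
\wh f_k|_k=\wh f_k+\delta_{k,2}N\lambda.
\end{equation}
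The slash is multiplicative, with weights adding. From $D(c\tau+d)=-\lambda(c\tau+d)$, the chain rule,
and \eqref{eq:eta}, we get
\begin{equation}\label{eq:rules}
D(\phi)|_{k+2}=(D-k\lambda)(\phi|_k),\qquad D(\lambda)=\lambda^2,\qquad G_2|_2=G_2+\frac\lambda2.
\end{equation}

For $k=1$, \eqref{eq:claim} is Proposition~\ref{prop:I}~(1). For $k=2$, equations \eqref{eq:f2} and
\eqref{eq:rules} give
\[
\wh f_2|_2-\wh f_2=3\lambda-(3-N)\lambda=N\lambda.
\]
Now let $k\ge1$, assume \eqref{eq:claim} for all indices up to $k+1$, and apply $|_{k+2}$ to
\eqref{eq:rec}. If $k\ne2$, then $\wh f_2$ occurs in the sum only for $j=1$ and $j=k-1$, and these two
terms add up to $2k\wh f_2\wh f_k$. Hence
\[
\wh f_{k+2}|_{k+2}-\wh f_{k+2}=-2Nk\lambda\wh f_k+2kN\lambda\wh f_k=0.
\]
If $k=2$, then $\wh f_4=2\bigl(ND(\wh f_2)+\wh f_2^{\,2}+\wh f_1\wh f_3\bigr)$. This is fixed by $|_4$,
since
\[
N(D-2\lambda)\bigl(\wh f_2+N\lambda\bigr)+\bigl(\wh f_2+N\lambda\bigr)^2
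=ND\bigl(\wh f_2\bigr)+\wh f_2^{\,2}+N^2\lrb{D(\lambda)-\lambda^2}
\]
and $D(\lambda)=\lambda^2$. Thus \eqref{eq:claim} holds for every $k$.
\end{proof}

\begin{remark*}
Part (3) is included because (1) and (2) alone also admit discontinuous solutions, which use nothing
about $f_k$ except its periodicity. To see this, let $\phi:=f_k-2N\delta_{k,2}G_2$. A matrix
$M\in\SL_2(\Z)$ with $\operatorname{Im}(Mw)>1$, if there is one, is unique up to sign and translations
on the left. Put $\Phi(\tau,w):=\rho(\tau,w)^{-k}\rho(M\tau,Mw)^k\phi(M\tau)$ if $M$ exists, and
$\Phi(\tau,w):=0$ otherwise. Then $\rho^k\Phi$ is invariant, and $\Phi(\tau,w)=\phi(\tau)$ for
$\operatorname{Im}(w)>1$. So $\Phi+2N\delta_{k,2}G_2$ satisfies (1) and (2).
\end{remark*}

\section{Examples}\label{sec:examples}

Collapse the loop in \eqref{eq:I} onto the segment from $\tau$ to $w$, after one integration by parts if
$m=1$. Then \eqref{eq:seed} becomes
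\begin{align*}
\wh g_1(\tau,w)&=-\eta^3(\tau)\lrb{\int_\tau^w\frac{\eta^3(u)}{\sqrt{i(u-\tau)}}\,du}^{-1},\\
\wh h_1(\tau,w)&=\frac{\sqrt3\,i}{\pi\eta(\tau)}
\lrb{\int_\tau^w\frac{\eta'(u)}{\sqrt{i(u-\tau)}}\,du-\frac{\eta(w)}{\sqrt{i(w-\tau)}}}.
\end{align*}
The integral in the first line is the Eichler integral of \cite{BN}. In weight two we have
\[
\wh g_2=\wh g_1^{\,2}+6G_2+2\frac{D(\wh g_1)}{\wh g_1},\qquad \wh h_2=\wh h_1^{\,2}+6G_2.
\]
In weight three both families obey the same formula, in which $D+2G_2$ is the Serre derivative of
weight one:
\[
\wh f_3=6(D+2G_2)\bigl(\wh f_1\bigr)+2\wh f_1^{\,3}.
\]

\end{document}
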